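\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title{Cap discrepancy of lattice points on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the representations of $N$ by a positive quaternary quadratic form lying in an arbitrary spherical cap with error $O(N^{5/7+\varepsilon})$, and with error $O(N^{2/3+\varepsilon})$ for almost every centre. Both bounds pass the exponent $3/4$ given by the theorems of Weil and Deligne.
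\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of Results}

Let $\Lambda\subset\R^4$ be a lattice such that $|x|^2\in\Z$ for all $x\in\Lambda$. Every positive definite integral quaternary form arises in this way, the basic example being $\Lambda=\Z^4$. Let $r(N)$ be the number of $x\in\Lambda$ with $|x|^2=N$. Given a unit vector $\xi$, we write $\theta_x\in[0,\pi]$ for the angle between $x$ and $\xi$, and $d(x)=|x|\sin\theta_x$ for the distance from $x$ to the axis $\R\xi$. The discrepancy of the cap with centre $\xi$ and radius $\alpha\in[0,\pi]$ is
\begin{equation}
D(N;\xi,\alpha)=\#\{x\in\Lambda:\ |x|^2=N,\ \theta_x\leq\alpha\}-r(N)\,\frac{2}{\pi}\int_0^\alpha\sin^2\theta\,\dd\theta .
\end{equation}
The problem is to find how small $\nu$ can be in the estimate
\begin{equation}\label{eq:nu}
D(N;\xi,\alpha)\ll N^{\nu+\varepsilon}.
\end{equation}
The value $\nu=1$ is trivial, since $r(N)\ll N^{1+\varepsilon}$. No value below $\frac12$ holds for all caps: if $\Lambda=\Z^4$ and $N$ is odd, one of the hyperplanes $x_1=t$ contains $\gg N^{1/2}$ of the points. Both the circle method and the theory of modular forms lead to $\nu=\frac34$, which is the smallest exponent that we know of in the literature for general centres.

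We call $\xi$ \emph{Diophantine} if $|x|\,d(x)$ is bounded away from zero as $x$ runs over the nonzero vectors of $\Lambda$. This is a mild condition. As $\sum_{x\neq0}|x|^{-2s}$ converges for $s>2$, the centres that fail it form a subset of $S^3$ of Hausdorff dimension at most $2$.

\begin{theorem}\label{theorem}
Let $\Lambda$ be as above and let $\varepsilon>0$. For every $N\geq1$, every $\xi\in S^3$ and every $\alpha\in[0,\pi]$ we have
\begin{equation}\label{eq:all}
D(N;\xi,\alpha)\ll_{\Lambda,\varepsilon}N^{5/7+\varepsilon}.
\end{equation}
If $\xi$ is Diophantine, then
\begin{equation}\label{eq:dioph}
D(N;\xi,\alpha)\ll_{\Lambda,\xi,\varepsilon}N^{2/3+\varepsilon}.
\end{equation}
\end{theorem}

\noindent The theorem is unconditional and involves no average over $N$. In particular, the representations of an odd $N$ as a sum of four squares have normalized cap discrepancy $O(N^{-2/7+\varepsilon})$, in place of $O(N^{-1/4+\varepsilon})$. We do not reach the exponent $\nu=\frac12$, which remains open.

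\subsection{Previous Results}

The equidistribution of lattice points on ellipsoids in four or more variables goes back to Pommerenke \cite{Pom} and Malyshev \cite{Mal}. The work closest to ours is that of Magyar \cite{Mag}. Using Kloosterman's refinement of the circle method and Weil's bound, he proved that on the sphere $|x|^2=N$ in $\Z^n$, $n\geq4$, the cap discrepancy is $O(N^{(n-1)/4+\varepsilon})$ for a set of centres of full measure. For $n=4$ this is $\nu=\frac34$.

The spectral approach of Lubotzky, Phillips and Sarnak \cite{LPS} ends at the same exponent. The zonal Weyl sum of degree $\ell$ on $\Z^4$ is the trace of a Hecke operator composed with a rotation, in a representation of dimension $\ell+1$. By Deligne's theorem \cite{Del} it is $O(\ell N^{1/2+\varepsilon})$. Smoothing the cap at scale $1/L$ then leaves an error of size $N/L+LN^{1/2}$, which is never below $N^{3/4}$. For shrinking caps on $S^3$ we refer to Sardari \cite{Sar} and to Browning, Kumaraswamy and Steiner \cite{BKS}. The latter show how one could go past Weil's bound by assuming a twisted form of Linnik's conjecture on sums of Kloosterman sums.

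Bounding the coefficients of a theta series through its Petersson norm is a familiar device, see Blomer \cite{Blo} and Waibel \cite{Wai}. Khayutin, Nelson and Steiner \cite{KNS} estimate such norms by counting pairs of lattice vectors of equal length, and so shall we. This alone cannot give \eqref{eq:all}, because for a rational centre the norm is large enough to reproduce the exponent $\frac34$.

We therefore expand the inner product of the theta series with a Poincar\'e series as a sum over a dual lattice, and we split this sum \emph{before} applying the Cauchy--Schwarz inequality. The vectors away from the axis are handled by Deligne's bound. The few short vectors close to the axis are handled by Weil's bound, together with cancellation in the sum over the weight. The balance between these two parts follows the work of Iwaniec \cite{IwaPGT} and of Luo and Sarnak \cite{LS} on the prime geodesic theorem.

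\subsection*{Structure of the paper}

Section \ref{sec:setting} reduces the theorem to a bound for dyadic sums of Weyl sums and sets up the Petersson inner product. In Section \ref{sec:dual} these sums are transformed into a sum over the dual lattice. The generic vectors are treated in Section \ref{sec:cauchy}. The vectors near the axis are treated in Section \ref{sec:final}, where the proof is concluded.

\subsection*{Notations}

We put $e(z)=e^{2\pi iz}$, and $\tau$ is the divisor function. The letter $\varepsilon$ denotes a small positive number, not necessarily the same at each occurrence. Implied constants may depend on $\Lambda$ and $\varepsilon$. They depend on $\xi$ only in statements about Diophantine centres. We may and do assume that $N$ is large. The \emph{variation norm} of a sequence is the sum of its supremum and its total variation.

\section{Setting}\label{sec:setting}

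\subsection{Smoothing}

Let $U_\ell(\theta)=\sin((\ell+1)\theta)/\sin\theta$, so that $|U_\ell|\leq\ell+1$, and define the Weyl sums
\begin{equation}
W_\ell=\sum_{x\in\Lambda,\ |x|^2=N}U_\ell(\theta_x).
\end{equation}
We have $W_0=r(N)$, and $W_\ell=0$ for odd $\ell$ by the symmetry $x\mapsto-x$.

Fix a smooth even function $\varphi\geq0$ of integral one supported in $[-1,1]$, and put $\widehat\varphi(t)=\int\varphi(u)e^{-itu}\,\dd u$. Let $N^{-1/3}\leq\eta\leq1$ be a parameter. For $0\leq\beta\leq\pi$, let $F_\beta$ be the convolution of the indicator function of $[-\beta,\beta]+2\pi\Z$ with $\eta^{-1}\varphi(\cdot/\eta)$. Its Fourier coefficients are
\[
\widehat F_\beta(0)=\frac\beta\pi,\qquad \widehat F_\beta(j)=\frac{\sin j\beta}{\pi j}\,\widehat\varphi(j\eta)\quad(j\neq0).
\]
Since $2\cos j\theta=U_j(\theta)-U_{j-2}(\theta)$ for $j\geq1$, with $U_{-1}=0$, we have
\begin{equation}
F_\beta=\sum_{\ell\geq0}c_\ell U_\ell,\qquad c_\ell=\widehat F_\beta(\ell)-\widehat F_\beta(\ell+2).
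\end{equation}
On a dyadic range $L\leq\ell<2L$ we may write
\begin{equation}\label{eq:c}
c_\ell=h_+(\ell)e^{i\ell\beta}+h_-(\ell)e^{-i\ell\beta},\qquad\text{where $h_\pm$ have variation norm }O(1/L).
\end{equation}

On $[0,\pi]$, the indicator function of $[0,\alpha]$ lies between the functions $F_\beta$ with $\beta=\max(\alpha-\eta,0)$ and $\beta=\min(\alpha+\eta,\pi)$. For these two values, $c_0$ is the measure of the cap up to $O(\eta)$. The terms with $\ell>\eta^{-1}N^\varepsilon$ are negligible by the decay of $\widehat\varphi$. Hence
\begin{equation}\label{eq:smoothing}
D(N;\xi,\alpha)\ll\eta N^{1+\varepsilon}+N^\varepsilon\sup_\beta\ \sup_{2\leq L\leq\eta^{-1}N^\varepsilon}|S(L)|,\qquad S(L)=\sum_{\substack{L\leq\ell<2L\\ \ell\text{ even}}}c_\ell W_\ell .
\end{equation}
From now on $\beta$ and $L$ are fixed, with $2\leq L\leq N^{1/2}$. The letter $\ell$ denotes an even integer in $[L,2L)$, and $k=\ell+2\geq4$. Our task is to improve on the bound $S(L)\ll LN^{1/2+\varepsilon}$.

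\subsection{Theta series}

Let $\Lambda'=\{y\in\R^4: 2\langle x,y\rangle\in\Z\text{ for all }x\in\Lambda\}$. This lattice contains $\Lambda$ with finite index, and its Euclidean dual is $2\Lambda$. Let $q$ be the level, that is, the least positive integer with $q|y|^2\in\Z$ for all $y\in\Lambda'$. Put $\Gamma=\pm\Gamma_1(q)$ and fix representatives $\gamma$ of $\Gamma\backslash\SL_2(\Z)$, one of which is the identity. Sums over $\gamma$ run through this finite set.

For a cusp form $f$ of weight $k$ on $\Gamma$ we write
\begin{equation}
(f|_k\gamma)(z)=\sum_{m\in q^{-1}\Z,\ m>0}b_{f,\gamma}(m)\,m^{(k-1)/2}e(mz),
\end{equation}
and $b_f=b_{f,\gamma}$ when $\gamma$ is the identity. We normalize the inner product as
\begin{equation}
(f,g)=\frac{(4\pi)^{k-1}}{(k-2)!}\int_{\Gamma\backslash\mathbb H}f(z)\overline{g(z)}\,y^{k-2}\,\dd x\,\dd y .
\end{equation}

The function $|x|^\ell U_\ell(\theta_x)$ is a harmonic polynomial of degree $\ell$. Therefore
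\[
\Theta_\ell(z)=\sum_{x\in\Lambda}|x|^\ell U_\ell(\theta_x)e(|x|^2z)
\]
is a cusp form of weight $k$ on $\Gamma$ \cite[Chapter 10]{IwaTopics}, and $W_\ell=N^{1/2}b_{\Theta_\ell}(N)$. The corresponding series over the cosets of $\Lambda$ in $\Lambda'$ transform under $\SL_2(\Z)$ by the Weil representation of $\Lambda'/\Lambda$ \cite[Theorem 4.1]{Bor}. This representation is unitary and does not depend on the polynomial. So there are functions $w_\gamma$ on $\Lambda'$, bounded by $1$ and independent of $\ell$, such that
\begin{equation}\label{eq:theta}
b_{\Theta_\ell,\gamma}(m)=\sum_{x\in\Lambda',\ |x|^2=m}w_\gamma(x)\frac{U_\ell(\theta_x)}{|x|}.
\end{equation}

\subsection{Expanding the inner product}

The next lemma is a form of the approximate functional equation for Rankin--Selberg convolutions. It says that the first $k$ or so coefficients at the cusps determine the inner product.

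\begin{lemma}\label{lem:unfold}
There are real numbers $V_k(m)$ such that, for all cusp forms $f,g$ of weight $k$ on~$\Gamma$,
\begin{equation}\label{eq:unfold}
(f,g)=\sum_\gamma\sum_m b_{f,\gamma}(m)\overline{b_{g,\gamma}(m)}\,V_k(m)
\end{equation}
and
\begin{equation}\label{eq:bessel-ineq}
\sum_\gamma\sum_m|b_{g,\gamma}(m)|^2\,|V_k(m)|\ll(g,g).
\end{equation}
They satisfy $V_k(m)\ll_B\min(1,(k/m)^B)$ for every $B>0$. For fixed $m$, the sequence $k\mapsto V_k(m)$ has variation norm $O(1)$.
\end{lemma}

\begin{proof}
Let
\[
\psi(y)=2\sum_{j\geq1}\Big(\frac{2\pi j^2}{y}-1\Big)e^{-\pi j^2/y}.
\]
Both $\psi$ and $\psi'$ are $O_B(y^B)$ as $y\to0$. By Poisson summation, $\psi-1$ and $\psi'$ decay exponentially as $y\to\infty$. In particular $\psi$ is bounded and $\psi'$ is integrable.

For $z\in\mathbb H$, the function $G(t)=\sum_{(c,d)\in\Z^2}\exp(-\pi t|cz+d|^2/y)$ satisfies $G(t)=t^{-1}G(1/t)$, so that $G(1)+2G'(1)=0$. Isolating the term $(c,d)=(0,0)$ and grouping the others according to their greatest common divisor, we obtain
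\begin{equation}\label{eq:one}
1=\sum_{\sigma\in\Gamma_\infty\backslash\SL_2(\Z)}\psi(\Im\sigma z),
\end{equation}
where $\Gamma_\infty$ is the stabilizer of $\infty$.

We write $(f,g)$ as an integral over $\SL_2(\Z)\backslash\mathbb H$ of the invariant function $y^k\sum_\gamma(f|_k\gamma)\overline{(g|_k\gamma)}$, insert \eqref{eq:one} and unfold. Since this function has period $1$, the integral over $x\in[0,1]$ may be replaced by the mean over $[0,q]$. Parseval's identity gives \eqref{eq:unfold} with
\[
V_k(m)=\frac1{(k-2)!}\int_0^\infty\psi\Big(\frac{v}{4\pi m}\Big)v^{k-2}e^{-v}\,\dd v .
\]
The same computation with $|\psi|$ in place of $\psi$ gives \eqref{eq:bessel-ineq}. Indeed $\sum_\sigma|\psi(\Im\sigma z)|$ is bounded on the standard fundamental domain, because $\psi(y)\ll\min(1,y^2)$. The bound for $V_k(m)$ follows from $\psi(y)\ll_B\min(1,y^B)$.

Finally, let $Y_k$ be a sum of $k-1$ independent standard exponential random variables. Then
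\[
V_k(m)=\int_0^\infty\psi'(s)\,\mathbb P(Y_k>4\pi ms)\,\dd s .
\]
The probability is increasing in $k$, which proves the last assertion.
\end{proof}

\section{The dual sum}\label{sec:dual}

\subsection{Poincar\'e series}

Let
\[
P_{k,N}=N^{(k-1)/2}\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}e(N\,\cdot)|_k\sigma .
\]
This is a cusp form, and $(f,P_{k,N})=b_f(N)$ for every $f$. We denote its normalized coefficients $b_{P_{k,N},\gamma}(m)$ by $p_{k,\gamma}(m)$. The matrices of $\Gamma\gamma$ are those whose bottom row is congruent modulo $q$ to plus or minus the bottom row $(c_\gamma,d_\gamma)$ of $\gamma$. The usual computation \cite[Chapter 3]{IwaTopics} therefore gives
\begin{equation}\label{eq:petersson}
p_{k,\gamma}(m)=O(\delta_{m=N})+\frac{2\pi i^{-k}}{q}\sum_{c\geq1}\frac{K_\gamma(m;c)}{c}\,J_{k-1}\Big(\frac{4\pi\sqrt{mN}}{c}\Big),
\end{equation}
where
\begin{equation}\label{eq:K}
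K_\gamma(m;c)=\sum_{\substack{d\bmod qc,\ (d,c)=1\\ (c,d)\equiv\pm(c_\gamma,d_\gamma)\bmod q}}e\Big(\frac{N\overline d+md}{c}\Big),\qquad d\overline d\equiv1\bmod c .
\end{equation}
Note that $K_\gamma(m;c)$ does not depend on $k$. Deligne's theorem enters only through the following lemma.

\begin{lemma}\label{lem:deligne}
We have $(P_{k,N},P_{k,N})\ll N^\varepsilon$ uniformly in $k$.
\end{lemma}

\begin{proof}
For $N=1$ the left side is the first coefficient of $P_{k,1}$. It is $O(1)$ by \eqref{eq:petersson}, the trivial bound for \eqref{eq:K} and the estimate $J_{k-1}(y)\ll\min(1,y^3)$.

In general, let $T_n$ be the Hecke operators on $\Gamma_1(q)$, normalized so that $b_f(n)=b_{T_nf}(1)$. Then $|b_f(N)|\ll\|T_N\|\,(f,f)^{1/2}$, and it suffices to prove $\|T_N\|\ll N^\varepsilon$.

By newform theory \cite[\S4.6]{Miy}, the space of cusp forms is the orthogonal sum of the subspaces spanned by the forms $g(dz)$, for $g$ a newform. Each subspace is stable under all $T_n$ and has dimension at most $\tau(q)$. If $p\nmid q$, then $T_{p^j}$ acts on it by a scalar of modulus at most $j+1$, by Deligne's theorem. If $p\mid q$, then $T_{p^j}=T_p^j$. The operator $T_p$ is $p^{-1/2}$ times a sum of $p$ isometries, so it has norm at most $p^{1/2}$. Its eigenvalues have modulus at most $1$, again by Deligne's theorem and newform theory. Putting $T_p$ in triangular form in an orthonormal basis, we get $\|T_p^j\|\ll(j+1)^{\tau(q)}$. The claim follows by multiplicativity.
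\end{proof}

\subsection{Splitting the dual lattice}

We apply \eqref{eq:unfold} to $W_\ell=N^{1/2}(\Theta_\ell,P_{k,N})$ and insert \eqref{eq:theta}. For a set $\B$ of nonzero vectors of $\Lambda'$, define
\begin{equation}\label{eq:SB}
\Sigma(\B)=\sum_\gamma\sum_{x\in\B}\frac{w_\gamma(x)}{|x|}\sum_\ell c_\ell\,U_\ell(\theta_x)\,V_k(|x|^2)\,\overline{p_{k,\gamma}(|x|^2)} .
\end{equation}
We arrive at the exact formula
\begin{equation}\label{eq:dual}
S(L)=N^{1/2}\,\Sigma(\Lambda'\setminus\{0\}).
\end{equation}

Put $R^2=2LN^\varepsilon$, so that $\ell+1\leq R^2<N$. To prove \eqref{eq:all} we set $\kappa=1$. To prove \eqref{eq:dioph} we fix $\kappa\in(0,1]$ such that $|x|\,d(x)\geq\kappa$ for all nonzero $x\in\Lambda'$. This is possible because $\Lambda$ has finite index in $\Lambda'$. We partition the nonzero vectors of $\Lambda'$ into
\begin{align*}
\B_{\mathrm{far}}&=\{|x|>R\},\\
\B_{\mathrm{gen}}&=\{|x|\leq R,\ d(x)\geq\kappa/R\},\\
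\B_{\mathrm{axis}}&=\{|x|\leq R,\ d(x)<\kappa/R\}.
\end{align*}
In the Diophantine case $\B_{\mathrm{axis}}$ is empty.

\section{The Cauchy--Schwarz inequality}\label{sec:cauchy}

We group the vectors in \eqref{eq:SB} according to $m=|x|^2$ and apply the Cauchy--Schwarz inequality in $\ell$ and $m$. By \eqref{eq:c}, \eqref{eq:bessel-ineq} and Lemma \ref{lem:deligne}, we have $\sum_\ell|c_\ell|^2\sum_m|p_{k,\gamma}(m)|^2|V_k(m)|\ll N^\varepsilon/L$. Hence
\begin{equation}\label{eq:cauchy}
\Sigma(\B)\ll N^\varepsilon L^{-1/2}\,\Omega(\B)^{1/2},
\end{equation}
where
\begin{equation}
\Omega(\B)=\sum_\gamma\sum_\ell\sum_m|V_k(m)|\,\Bigg|\sum_{x\in\B,\ |x|^2=m}w_\gamma(x)\frac{U_\ell(\theta_x)}{|x|}\Bigg|^2 .
\end{equation}
The innermost sum is $O(Lm^{3/2})$, so the decay of $V_k$ gives at once
\begin{equation}\label{eq:far}
\Sigma(\B_{\mathrm{far}})\ll1 .
\end{equation}

\subsection{Lattice points in slabs}

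We use a theorem of Blichfeldt \cite{Bli}. If the points of a lattice of rank $j$ in a convex body $\mathcal K\subset\R^j$ do not lie in an affine hyperplane, then their number is $O_j(\operatorname{vol}\mathcal K/\Delta)$, where $\Delta$ is the covolume.

We also note that if $u$ is a primitive vector of $2\Lambda$, then $\Lambda'\cap u^\perp$ has covolume $\asymp|u|$. The same holds for primitive vectors of $\Lambda'$, since the two lattices are commensurable.

\begin{lemma}\label{lem:slab}
Let $1\leq s\ll R$. The number of $v\in\Lambda'$ with $|v|\leq s$ and $|\langle v,\xi\rangle|\leq1/R$ is $O(s^3)$. If $\xi$ is Diophantine, it is $O(s^2)$.
\end{lemma}

\begin{proof}
The first bound holds because the points of $\Lambda'$ are separated. For the second, let $M$ be the number of these vectors and let $j$ be the dimension of their span. If $j\leq2$, then $M\ll s^2$ by separation. If $j=4$, then $M\ll s^3/R\ll s^2$ by Blichfeldt's theorem.

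If $j=3$, the span is $u^\perp$ for a primitive $u\in2\Lambda$. The projection of $\xi$ onto $u^\perp$ has length $d(u)/|u|$. So the section of the slab by $u^\perp$ has volume $\ll\min(s^3,\ s^2|u|/(R\,d(u)))$. Dividing by the covolume and taking the geometric mean, we get
\[
M\ll\min\Big(\frac{s^3}{|u|},\ \frac{s^2}{R\,d(u)}\Big)\leq s^2\Big(\frac{s}{R\,|u|\,d(u)}\Big)^{1/2}\ll s^2 .\qedhere
\]
\end{proof}

\subsection{The generic vectors}

\begin{lemma}\label{lem:gen}
We have $\Omega(\B_{\mathrm{gen}})\ll R^5$. If $\xi$ is Diophantine, then $\Omega(\B_{\mathrm{gen}})\ll R^4(\log R)^2$.
\end{lemma}

\begin{proof}
For $K\geq1$, angles $\theta_j\in[0,\pi]$ and complex numbers $a_j$, we have
\[
\sum_{|n|\leq K}\Big|\sum_ja_je^{in\theta_j}\Big|^2\ll K\sum_{|\theta_j-\theta_{j'}|\leq1/K}|a_ja_{j'}| .
\]
To see this, majorize the range of $n$ by a multiple of $(\sin(n/2K)/(n/2K))^2$ and apply Poisson summation. We use this inequality with $K=R^2$, noting that
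\[
\frac{U_\ell(\theta_x)}{|x|}=\frac{\sin((\ell+1)\theta_x)}{d(x)} .
\]
Call $(x,x')$ a \emph{close pair} if $x,x'\in\B_{\mathrm{gen}}$, $|x|=|x'|$ and $|\theta_x-\theta_{x'}|\leq R^{-2}$. Since this relation is symmetric,
\begin{equation}\label{eq:pairs}
\Omega(\B_{\mathrm{gen}})\ll R^2\sum_{(x,x')\text{ close}}\frac1{d(x)d(x')}\leq R^2\sum_{(x,x')\text{ close}}\frac1{d(x)^2}.
\end{equation}
For a close pair, the difference $v=x-x'$ satisfies
\begin{equation}\label{eq:v}
|\langle v,\xi\rangle|\leq1/R,\qquad|v|\leq2d(x)+2/R,\qquad2\langle x,v\rangle=|v|^2 .
\end{equation}

Consider first the pairs with $d(x)\leq1$. By \eqref{eq:v}, each $x$ has $O(1)$ partners $x'$. There are $O(R)$ such vectors $x$, and each has $d(x)^{-2}\ll R^2$. So they contribute $O(R^3)$ to the last sum in \eqref{eq:pairs}.

Suppose that $\xi$ is Diophantine and let $\kappa/R\leq\rho\leq1$. Two distinct vectors of $\Lambda'$ within distance $\rho$ of the axis are at least $\kappa/2\rho$ apart. Hence $O(R\rho)$ vectors have $|x|\leq R$ and $d(x)\leq\rho$. Summing $R\rho\cdot\rho^{-2}$ over dyadic values of $\rho$, we see that the contribution is then $O(R^2)$.

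Consider now the pairs with $\rho<d(x)\leq2\rho$, where $1\leq\rho\leq R$. Here $x$ lies in a box with sides $O(R),O(\rho),O(\rho),O(\rho)$. Thus there are $O(R\rho^3)$ pairs with $v=0$.

If $v\neq0$, write $v=jv_0$ with $j\geq1$ and $v_0$ primitive in $\Lambda'$. Then $|v_0|\ll\rho$ and $|\langle v_0,\xi\rangle|\leq1/R$, and there are $O(\rho/|v_0|)$ values of $j$ for each $v_0$. Given $v$, the last condition in \eqref{eq:v} confines $x$ to a coset of $\Lambda'\cap v_0^\perp$. The section of the box by a hyperplane has volume $O(R\rho^2)$. If the possible $x$ do not lie in an affine plane, Blichfeldt's theorem shows that there are $O(R\rho^2/|v_0|)$ of them. If they do, there are $O(R\rho)$ of them by separation, which is no larger. So the number of close pairs in this range is
\[
\ll R\rho^3+R\rho^3\sum_{\substack{0<|v_0|\ll\rho\\|\langle v_0,\xi\rangle|\leq1/R}}\frac1{|v_0|^2}.
\]
By Lemma \ref{lem:slab} this is $O(R\rho^4)$ in general, and $O(R\rho^3\log R)$ for Diophantine $\xi$. We divide by $\rho^2$ and sum over dyadic $\rho\leq R$. The last sum in \eqref{eq:pairs} is therefore $O(R^3)$ in general and $O(R^2(\log R)^2)$ in the Diophantine case.
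\end{proof}

Inserting Lemma \ref{lem:gen} into \eqref{eq:cauchy}, we obtain
\begin{equation}\label{eq:gen}
\Sigma(\B_{\mathrm{gen}})\ll
\begin{cases}
N^\varepsilon L^{3/4}&\text{for all }\xi,\\
N^\varepsilon L^{1/2}&\text{for Diophantine }\xi.
\end{cases}
\end{equation}

\section{Final bounds}\label{sec:final}

It remains to treat $\B_{\mathrm{axis}}$. On this set $U_\ell(\theta_x)$ can be as large as $\ell+1$, and \eqref{eq:cauchy} saves nothing for the shortest vectors. For those we use \eqref{eq:petersson}.

\subsection{Bound on sums of Bessel functions}

\begin{lemma}\label{lem:bessel}
Let $h$ be a sequence of variation norm at most $1$. For all $\phi\in\R$ and $y>0$,
\begin{equation}
\sum_\ell h(\ell)e^{i\ell\phi}J_{\ell+1}(y)\ll\min\big(1,(y/L)^3\big)\log L .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $y\leq L/2$. For $n=\ell+1$ we have $n\geq\max(L,3)$, so
\[
|J_n(y)|\leq\Big(\frac{ey}{2n}\Big)^n\leq\Big(\frac e4\Big)^n\Big(\frac{2y}L\Big)^3,
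\]
which is enough.

For larger $y$, partial summation reduces us to the case where $h$ is the indicator function of an interval. We insert
\[
J_n(y)=\frac1{2\pi}\int_0^{2\pi}e^{i(y\sin t-nt)}\,\dd t
\]
and sum the geometric series over the even integers $\ell$. The result is
\[
\ll\int_0^{2\pi}\min\big(L,|\sin(\phi-t)|^{-1}\big)\,\dd t\ll\log L .\qedhere
\]
\end{proof}

\subsection{Bound on Kloosterman sums}

Write $c=c_1c_2$, where $c_1$ is composed of primes dividing $q$ and $(c_2,q)=1$. By the Chinese remainder theorem, \eqref{eq:K} is the product of a sum of at most $qc_1$ roots of unity and a classical Kloosterman sum modulo $c_2$. One argument of the latter is $N\overline{c_1}$. Weil's bound gives
\[
|K_\gamma(m;c)|\leq q\,c_1\,\tau(c_2)\,(N,c_2)^{1/2}c_2^{1/2}.
\]
Since $\sum_{c_1}c_1^{-1/2}$ converges, it follows that $\sum_{c\leq C}|K_\gamma(m;c)|/c\ll(CN)^\varepsilon C^{1/2}$ for $C\geq1$. A dyadic decomposition then yields
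\begin{equation}\label{eq:weil}
\sum_{c\geq1}\frac{|K_\gamma(m;c)|}{c}\min\big(1,(C/c)^3\big)\ll N^\varepsilon C^{1/2}\qquad(0<C\ll N).
\end{equation}

\subsection{The vectors near the axis}

The set $\B_{\mathrm{axis}}$ lies within distance $1$ of the axis. So it contains $O(1)$ vectors whose length lies in any given interval of length one. Let $A\geq1$ be a parameter. We split $\B_{\mathrm{axis}}$ into $\B_{\mathrm{short}}$, where $|x|\leq A$, and $\B_{\mathrm{long}}$, where $|x|>A$.

\subsubsection{Long vectors}

Each value of $m$ is taken by $O(1)$ of these vectors, and $|U_\ell|\leq2L$. Hence
\[
\Omega(\B_{\mathrm{long}})\ll L^3\sum_{x\in\B_{\mathrm{long}}}|x|^{-2}\ll L^3/A .
\]
In the same way $\Omega(\B_{\mathrm{axis}})\ll L^3$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:long}
\Sigma(\B_{\mathrm{long}})\ll N^\varepsilon LA^{-1/2},\qquad\Sigma(\B_{\mathrm{axis}})\ll N^\varepsilon L .
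\end{equation}

\subsubsection{Short vectors}

\begin{lemma}\label{lem:single}
For every $x\in\Lambda'$ with $0<|x|\leq R$ we have
\begin{equation}
\Sigma(\{x\})\ll N^{1/4+\varepsilon}L^{-1/2}|x|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m=|x|^2$ and $\theta=\min(\theta_x,\pi-\theta_x)$. As $\ell$ is even,
\[
U_\ell(\theta_x)=U_\ell(\theta)=\frac{\ell+1}{2\sin\theta}\int_{-\theta}^{\theta}e^{i(\ell+1)\phi}\,\dd\phi,
\]
where the right side is understood by continuity if $\theta=0$. We have $\theta/\sin\theta\leq\pi/2$. We combine this formula with \eqref{eq:c} and the last assertion of Lemma \ref{lem:unfold}. It follows that the sequence
\[
\ell\longmapsto i^k\,c_\ell\,U_\ell(\theta_x)\,V_k(m)
\]
is an integral, against a measure of total mass $O(1)$, of sequences $h(\ell)e^{i\ell\phi}$ in which $h$ has variation norm at most $1$.

Since $m\leq R^2<N$, the first term of \eqref{eq:petersson} is absent. We insert \eqref{eq:petersson} into \eqref{eq:SB} and carry out the sum over $\ell$ first, by Lemma \ref{lem:bessel}. With $C=4\pi|x|N^{1/2}/L$, this gives
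\[
\Sigma(\{x\})\ll\frac{\log L}{|x|}\sum_\gamma\sum_{c\geq1}\frac{|K_\gamma(m;c)|}{c}\min\big(1,(C/c)^3\big).
\]
The lemma now follows from \eqref{eq:weil}.
\end{proof}

Summing Lemma \ref{lem:single} over $\B_{\mathrm{short}}$, we get
\begin{equation}\label{eq:short}
\Sigma(\B_{\mathrm{short}})\ll N^{1/4+\varepsilon}L^{-1/2}A^{1/2}.
\end{equation}
If $L\geq N^{1/6}$ we choose $A=L^{3/2}N^{-1/4}$, which balances \eqref{eq:short} against the first bound in \eqref{eq:long}. If $L<N^{1/6}$, then $L\leq L^{1/4}N^{1/8}$ and we use the second bound in \eqref{eq:long}. In both cases
\begin{equation}\label{eq:axis}
\Sigma(\B_{\mathrm{axis}})\ll N^{1/8+\varepsilon}L^{1/4}.
\end{equation}

\subsection{Discrepancy bound}

By \eqref{eq:dual}, \eqref{eq:far}, \eqref{eq:gen} and \eqref{eq:axis}, for every centre $\xi$ we have
\begin{equation}
S(L)\ll N^{1/2+\varepsilon}\big(L^{3/4}+L^{1/4}N^{1/8}\big).
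\end{equation}
Thus \eqref{eq:smoothing} becomes
\begin{equation}
D(N;\xi,\alpha)\ll N^\varepsilon\big(\eta N+\eta^{-3/4}N^{1/2}+\eta^{-1/4}N^{5/8}\big).
\end{equation}
We take $\eta=N^{-2/7}$. The first two terms are then $N^{5/7}=N^{40/56}$ and the third is $N^{39/56}$. This proves \eqref{eq:all}.

If $\xi$ is Diophantine, then $\B_{\mathrm{axis}}$ is empty and \eqref{eq:gen} gives $S(L)\ll N^{1/2+\varepsilon}L^{1/2}$. Hence
\begin{equation}
D(N;\xi,\alpha)\ll N^\varepsilon\big(\eta N+\eta^{-1/2}N^{1/2}\big).
\end{equation}
The choice $\eta=N^{-1/3}$ gives \eqref{eq:dioph}, and Theorem \ref{theorem} is proved. \qed

\smallskip

\noindent\textit{Remark.} The gap between the two exponents comes from centres at or very near rational directions. For $\Lambda=\Z^4$ and $\xi=(1,0,0,0)$, all the vectors with given length and given first coordinate form close pairs, and the last sum in \eqref{eq:pairs} does have order $R^3$. To improve on $\frac57$ for such centres, one would have to do more than count close pairs.

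\end{document}
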